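\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathcal B}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\uu}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\renewenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Finiteness of braid group orbits]{Finiteness of braid group orbits of integer upper triangular matrices in all ranks and signatures}
\author{Claude}
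\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F55, 11D72}
\keywords{Unimodular bilinear lattice, Stokes matrix, triangular basis, braid group action, Markov equation}

\begin{abstract}
The signed braid group acts on the unipotent upper triangular integer matrices $S$ of rank $n$ and preserves the characteristic polynomial of $S^{-1}S^t$. We determine all signatures of $S+S^t$ for which every polynomial carries only finitely many orbits. They are the positive semidefinite signatures, the signature $(n-1,1)$ for every $n$, and the signature $(1,n-1)$ for $n\le5$. This extends to all ranks the rank 3 finiteness theorem in the monograph of Hertling and Larabi. In signature $(n-1,1)$ we give a sharp bound for the smallest matrix in an orbit. We also classify the nondegenerate signatures with finitely many orbits over squarefree polynomials, and those with finitely many orbits of triangular bases. In particular, the rank 4 finiteness theorem of Fan and Whang fails in every rank $n\ge5$.
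\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Markov's descent shows that an equation $x_1^2+x_2^2+x_3^2-x_1x_2x_3=\rho$ with $\rho\ne4$ has only finitely many integer solutions up to a braid group action. This is the rank 3 case of a question about upper triangular matrices, which we answer here in every rank and signature. Section \ref{s1.1} introduces the objects, section \ref{s1.2} describes earlier work, and section \ref{s1.3} states the results.

\subsection{The objects}\label{s1.1}
We use the conventions of \cite{HL24}. Let $T_n^{uni}(\Z)$ be the set of upper triangular integer $n\times n$ matrices with diagonal entries $1$. A matrix $S$ in it defines a lattice $H_\Z$ with basis $\uu e=(e_1,\dots,e_n)$ and a unimodular bilinear form $L$ with $L(e_j,e_i)=S_{ij}$. The following data belong to it.

(i) The forms $I^{(0)}=L^t+L$ and $I^{(1)}=L^t-L$. We abbreviate $(a,b):=I^{(0)}(a,b)$, and $\perp$ refers to this form. The \emph{inertia} $(n_+,n_0,n_-)$ counts the positive, zero and negative eigenvalues of $S+S^t$. Always $n_+\ge1$.

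(ii) The monodromy $M$, with matrix $S^{-1}S^t$, and the invariants
\[
p_S(t):=\det(tS-S^t),\qquad r(S):=n-\tr M .
\]
Here $p_S$ is the characteristic polynomial of $M$. For $n=3$, $r(S)$ is the cubic above, evaluated at the entries of $S$.

(iii) The group $G_\Z=\Aut(H_\Z,L)$. The \emph{roots} are the $a\in H_\Z$ with $(a,a)=2$. Each root has a reflection $s_a(b)=b-(a,b)a$.

(iv) The set $\BB^{tri}$ of \emph{triangular bases}. These are the $\Z$-bases $\uu v$ whose \emph{matrix} $(L(v_j,v_i))_{i,j}$ lies in $T_n^{uni}(\Z)$.

(v) The action of $\Br_n\ltimes\{\pm1\}^n$ on $\BB^{tri}$ and on $T^{uni}_n(\Z)$. The second factor changes signs, and the elementary braid $\sigma_j$ replaces $(v_j,v_{j+1})$ by $(v_{j+1}-L(v_{j+1},v_j)v_j,\ v_j)$. An \emph{orbit} of bases or matrices is an orbit of this group. The inertia, $p_S$ and $r(S)$ are constant on orbits.

\subsection{Earlier work}\label{s1.2}
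For $n=3$, each fiber $r^{-1}(\rho)$ with $\rho\neq4$ consists of finitely many orbits. The fiber over $4$ contains an infinite series of orbits of inertia $(1,1,1)$. This is \cite[Theorem 1.2 (b)]{HL24}, which refines work of Kr\"uger and of Cecotti and Vafa. By \cite[Theorem 1.4]{HL24}, the powers of $M$ have finite index in $G_\Z$ for all rank 3 orbits but one.

For $n=4$, Fan and Whang \cite{FW20} proved that the matrices with a given squarefree polynomial $p_S$ form finitely many orbits. Their proof identifies the matrices with $SL_2$ local systems on a torus with two holes, an identification which is special to this rank. They pose the problem of understanding the orbits with given $p_S$ for all $n$. De Thanhoffer de Volcsey and Van den Bergh \cite{TV16} classified the orbits with $p_S=(t-1)^4$ and found infinitely many. In higher rank, Eliseev \cite{El26} showed that the triangular bases of $K_0(\mathbb P^4)$ and of $K_0(\mathbb P^6)$ do not form a single orbit, even up to $G_\Z$.

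\subsection{Results}\label{s1.3}
The main result is the following classification.

\begin{theorem}\label{t1.1}
Fix an inertia $(n_+,n_0,n_-)$ with $n_+\ge1$, and consider only the matrices in $T_n^{uni}(\Z)$ with this inertia.

(a) The following are equivalent.
\begin{itemize}
\item[(i)] Each fiber of $r$ consists of finitely many orbits.
\item[(ii)] Each fiber of $S\mapsto p_S$ consists of finitely many orbits.
\item[(iii)] $n_-=0$, or $(n_0,n_-)=(0,1)$, or $(n_+,n_0)=(1,0)$ and $n\le5$.
\end{itemize}

(b) Let $n_0=0$. The fiber of $S\mapsto p_S$ over each squarefree polynomial consists of finitely many orbits if and only if
\[
n_-\le1,\quad\text{or}\quad n\le4,\quad\text{or}\quad n_+=1\text{ and }n\le6 .
\]

(c) Let $n_0=0$. The set $\BB^{tri}$ consists of finitely many orbits for every $S$ if and only if
\[
n_-\le1,\quad\text{or}\quad n_+=1\text{ and }n\le4 .
\]
\end{theorem}

The hypothesis $n_0=0$ in (b) loses nothing, because the root $-1$ of $p_S$ has even multiplicity. The table lists the nondegenerate indefinite cases. The symbol $\infty$ means that an example with infinitely many orbits exists.
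\[
\begin{array}{l|c|c|c}
\text{inertia}&\BB^{tri}&\text{fibers of }p_S&\text{squarefree fibers}\\ \hline
(n-1,0,1)&\text{finite}&\text{finite}&\text{finite}\\
(1,0,2),\ (1,0,3)&\text{finite}&\text{finite}&\text{finite}\\
(1,0,4)&\infty&\text{finite}&\text{finite}\\
(1,0,5)&\infty&\infty&\text{finite}\\
(1,0,n-1),\ n\ge7&\infty&\infty&\infty\\
(2,0,2)&\infty&\infty&\text{finite}\\
n_\pm\ge2,\ n\ge5&\infty&\infty&\infty
\end{array}
\]
The last two entries for $(2,0,2)$ are the results of \cite{TV16} and \cite{FW20}, and we quote them. The other finiteness statements follow from two reduction theorems, both valid in every rank.

\begin{theorem}\label{t1.2}
Let $S$ have inertia $(n-1,0,1)$, and let $\lambda$ be the spectral radius of $M$. Then the orbit of $S$ contains a matrix $S'$ with
\[
|S'_{ij}|\le\lambda^{1/2}+\lambda^{-1/2}\le\sqrt{r(S)}\qquad\text{for all }i<j .
\]
The bound is sharp for every $n\ge2$.
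\end{theorem}

\begin{definition}\label{t1.3}
A \emph{block} $B$ of a triangular basis is a nonempty tuple of consecutive basis vectors. It is \emph{proper} if it is not the whole basis. It is a triangular basis of the sublattice $H_B$ which it spans. This sublattice has its own monodromy $M_B$ and its own group $G_\Z(B)=\Aut(H_B,L)$. A \emph{twist} replaces $B$ by $\phi(B)$ with $\phi\in G_\Z(B)$. The result is again a triangular basis.

In inertia $(1,0,n-1)$ we call $B$ \emph{special} if its length is odd, all eigenvalues of $M_B$ lie in $S^1$, and $\rk\ker(M_B-\id)\ge3$.
\end{definition}

\begin{theorem}\label{t1.4}
For all $n$ and $\rho$, the matrices of inertia $(1,0,n-1)$ with $r(S)=\rho$ form finitely many classes under the equivalence relation generated by $\Br_n\ltimes\{\pm1\}^n$ and the twists of proper special blocks. A special block has length at least $5$.
\end{theorem}

Section \ref{s2} collects tools. Sections \ref{s3} and \ref{s4} prove Theorems \ref{t1.2} and \ref{t1.4}. Section \ref{s5} constructs the infinite families, and section \ref{s6} deduces Theorem \ref{t1.1}.

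\section{Basic observations}\label{s2}

This section recalls standard facts and then studies the group $G_\Z$ in the two Lorentzian cases.

\begin{remarks}\label{t2.1}
(i) By \cite[Lemma 2.6 and Theorem 2.7]{HL24}, we have
\begin{gather*}
(a,b)=L((M+\id)a,b),\qquad s_{v_1}\cdots s_{v_n}=-M\quad(\uu v\in\BB^{tri}),\\
\Rad I^{(0)}=\ker(M+\id),\qquad \Rad I^{(1)}=\ker(M-\id).
\end{gather*}

(ii) In the \emph{Hurwitz action} on tuples of group elements, $\sigma_j$ replaces $(g_j,g_{j+1})$ by $(g_jg_{j+1}g_j^{-1},g_j)$. The action on $\BB^{tri}$ induces the Hurwitz action on the reflections $s_{v_i}$. It also induces the Hurwitz action on the transvections $b\mapsto b-I^{(1)}(v_i,b)v_i$ \cite[Lemmas 3.10 and 3.11]{HL24}.

(iii) The group $G_\Z$ commutes with $M$ and with the action on $\BB^{tri}$. The basis $M(\uu v)$ lies in the orbit of $\uu v$ \cite[Theorem 3.26 (b)]{HL24}. So the twist of a block $B$ by a power of $M_B$ does not change the orbit.

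(iv) Let $c_B$ be the product of the reflections in a block $B$. A braid replaces adjacent blocks $(B,B')$ by $(c_B(B'),B)$. This preserves the matrices of the two blocks and is a Hurwitz move on $(c_B,c_{B'})$.
\end{remarks}

\begin{lemma}\label{t2.2}
Suppose that $\langle M\rangle$ has finite index in $G_\Z$. Then $\BB^{tri}$ consists of finitely many orbits if and only if the matrices of its elements do.
\end{lemma}

\begin{proof}
The bases with a given matrix $S'$ form one $G_\Z$-orbit. By Remark \ref{t2.1} (iii) they lie in finitely many orbits. Each orbit of bases which maps to the orbit of $S'$ contains one of them.
\end{proof}

Now let $n_0=0$, and suppose $n_-=1$ or $n_+=1$. One sheet $\HH$ of the hyperboloid $(x,x)=-1$, respectively $(x,x)=1$, is a hyperbolic space with distance $d$. Let $O^+(H_\Z)$ be the group of automorphisms of $(H_\Z,I^{(0)})$ which preserve $\HH$. It acts properly discontinuously on $\HH$.

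If $n_-=1$, then $s_a\in O^+(H_\Z)$ is the reflection in the \emph{mirror} $a^\perp\cap\HH$. We put $g:=-M$. If $n_+=1$, then $\iota_a:=-s_a\in O^+(H_\Z)$ is the reflection in the point $\R a\cap\HH$. We put $g:=\iota_{e_1}\cdots\iota_{e_n}=(-1)^{n+1}M$.

An elliptic or parabolic isometry has a nonzero fixed vector, and its eigenvalues lie in $S^1$. A loxodromic isometry of translation length $\ell$ has the eigenvalues $e^{\pm\ell}$, and its other eigenvalues lie in $S^1$.

\begin{lemma}\label{t2.3}
In this situation the following holds.

(a) If $n_-=1$ or if $n$ is even, then $g$ is loxodromic.

(b) If $g$ is loxodromic or if $\rk\Rad I^{(1)}=1$, then $\langle M\rangle$ has finite index in $G_\Z$.
\end{lemma}

\begin{proof}
(a) Here $g=-M$, which has no nonzero fixed vector because $n_0=0$.

(b) The group $G=G_\Z\cap O^+(H_\Z)$ has index 2 in $G_\Z$ and commutes with $g$. It suffices to find a nonempty closed $G$-invariant subset of $\HH$ on which $\langle g\rangle$ acts cocompactly. If $g$ is loxodromic, take its axis.

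Otherwise $g=M$, and the fixed space of $g$ is spanned by one integral vector $w$. If $g$ is elliptic, take its unique fixed point. If $g$ is parabolic, then $w$ is isotropic and is fixed by $G$. So $G$ acts by Euclidean isometries on a horosphere centered at $w$. There $g$ has the form $z\mapsto Az+b$ with $Ab=b\ne0$.

The affine functions on the horosphere are the functions $x\mapsto(a,x)$ with $a\in w^\perp$. A nonzero fixed vector of $A$ orthogonal to $b$ would give a nonconstant $g$-invariant affine function, and so a second fixed vector of $g$. Hence $\ker(A-\id)=\R b$. The points of the horosphere with minimal displacement therefore form one line. Take this line.
\end{proof}

\section{The cases with one negative direction}\label{s3}

In this section the inertia is $(n-1,0,1)$. We fold one period of the axis of $-M$ into a closed path which touches all mirrors of a basis in the given orbit. Lemma \ref{t3.1} is a geometric form of the dihedral argument of Baumeister, Dyer, Stump and Wegener \cite{BDSW14}. McMullen \cite{Mc02} used folded geodesics to estimate spectral radii in Coxeter groups.

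Let $W$ be the group generated by the reflections in all roots. It is discrete, so its mirrors form a locally finite family. For a tuple $\uu t=(t_1,\dots,t_m)$ of reflections in linearly independent roots, let $T(\uu t)$ be the set of all reflections which occur in its Hurwitz orbit.

\begin{lemma}\label{t3.1}
Let $m\ge1$, $w=t_1\cdots t_m$ and $o\in\HH$. Every path from $o$ to $wo$ meets the mirror of an element of $T(\uu t)$.
\end{lemma}

\begin{proof}
It suffices to show that such a mirror meets the segment $[o,wo]$. By local finiteness this is a closed condition on $o$. So we may suppose that $o$ lies on no mirror of $W$.

Write $|x|=d(o,x)$ and $x_j=t_1\cdots t_jo$. As $Wo$ is discrete, we can choose $\uu t$ in its Hurwitz orbit so that $\sum_j|x_j|$ is minimal. The bisector of $x_{j-1}$ and $x_j$ is a mirror of $W$, so $|x_{j-1}|\ne|x_j|$.

Suppose that $0<j<m$ and $|x_{j\pm1}|<|x_j|$. With $h=t_1\cdots t_j$, put $u=ht_jh^{-1}$ and $v=ht_{j+1}h^{-1}$. These are distinct reflections with $ux_j=x_{j-1}$ and $vx_j=x_{j+1}$. The dihedral group $D=\langle u,v\rangle$ acts simply transitively on the chambers cut out by its mirrors. So $ux_j$ and $vx_j$ lie in different chambers, and a mirror of $D$ separates one of them from $o$. Reflecting that point in this mirror gives a point $x'=(vu)^kx_j$ with $|x'|<|x_j|$. The braid $\sigma_j^k$ replaces $x_j$ by $x'$ and keeps the other $x_i$. This contradicts minimality.

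Therefore $0=|x_0|<|x_1|<\dots<|x_m|$. So the bisector of $x_{m-1}$ and $x_m$ separates $o$ from $wo$. It is the mirror of $wt_mw^{-1}$, which lies in $T(\uu t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
By Lemma \ref{t2.3} (a), $g=-M$ is loxodromic. Its translation length is $\ell=\log\lambda$. Choose $o$ on its axis, and let $\gamma_0:[0,\ell]\to\HH$ be the segment from $o$ to $go$. Start with $\uu t=(s_{e_1},\dots,s_{e_n})$ and $\theta_0=0$.

Changing $\uu t$ within its Hurwitz orbit, we construct times $\theta_0\le\theta_1\le\dots\le\theta_n$ and unit speed paths $\gamma_k:[0,\ell]\to\HH$ with three properties:
\begin{itemize}
\item[(1)] $\gamma_k$ runs from $o$ to $t_{k+1}\cdots t_no$.
\item[(2)] $\gamma_k(\theta_i)$ lies on the mirror of $t_i$ for $1\le i\le k$.
\item[(3)] Before the time $\theta_k$, $\gamma_k$ meets no mirror of $T(t_{k+1},\dots,t_n)$.
\end{itemize}
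Given $\gamma_k$ with $k<n$, let $\theta_{k+1}$ be the first time at which it meets a mirror of $T(t_{k+1},\dots,t_n)$. This time exists by Lemma \ref{t3.1}, and $\theta_{k+1}\ge\theta_k$ by (3). Hurwitz moves can bring any entry of a tuple to the front without changing it. So, after moves on the last $n-k$ entries, the mirror is that of $t_{k+1}$.

Let $\gamma_{k+1}$ equal $\gamma_k$ up to the time $\theta_{k+1}$, and $t_{k+1}\circ\gamma_k$ afterwards. Then (1) and (2) hold. Property (3) holds because $T(t_{k+2},\dots,t_n)\subset T(t_{k+1},\dots,t_n)$.

The final tuple $\uu t$ belongs to a basis in the orbit of $\uu e$. Let $S'$ be its matrix. The path $\gamma_n$ is closed, has length $\ell$ and meets all $n$ mirrors. So any two of the mirrors have distance at most $\ell/2$. If $|S'_{ij}|>2$, then $|S'_{ij}|=2\cosh d_{ij}$, where $d_{ij}$ is the distance between the two mirrors. In all cases therefore
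\[
|S'_{ij}|\le2\cosh(\ell/2)=\lambda^{1/2}+\lambda^{-1/2}.
\]
Moreover $r(S)=n+\tr g\ge2+\lambda+\lambda^{-1}$.

For sharpness, let $S$ have $S_{12}=x\ge3$ as its only nonzero entry above the diagonal. Every matrix in its orbit has an entry $\pm x$, and $r(S)=x^2$.
\end{proof}

\section{The cases with one positive direction}\label{s4}

In this section the inertia is $(1,0,n-1)$. We cut a basis into blocks with bounded matrices and merge the blocks step by step. Lemma \ref{t4.1} finds two blocks which can be merged, and Lemma \ref{t4.2} moves them into position.

The first lemma is in the spirit of the Nielsen methods for hyperbolic spaces \cite{KW02}, but it uses Hurwitz moves only. Write $(y|z)_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$. There is an absolute constant $\delta$ with the following two properties \cite[III.H.1]{BH99}.
\begin{itemize}
\item[(H1)] $d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta$.
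\item[(H2)] For $t\le(y|z)_x$, the points of $[x,y]$ and $[x,z]$ at distance $t$ from $x$ are at most $\delta$ apart.
\end{itemize}

\begin{lemma}\label{t4.1}
For $m\ge2$ and $\ell\ge1$ there is a constant $C$ with the following property. Let $g_1,\dots,g_m$ be isometries of $\HH$. Suppose that each $g_j$ moves some point by at most $\ell$, and that the same holds for $g_1\cdots g_m$. Then some tuple in their Hurwitz orbit has two consecutive entries which move a common point by at most $C$.
\end{lemma}

\begin{proof}
Choose $o$ with $d(o,g_1\cdots g_mo)\le\ell$. Write $|x|=d(o,x)$ and $x_j=g_1\cdots g_jo$. Choose the tuple in its Hurwitz orbit so that $\sum_j|x_j|$ exceeds its infimum by less than $1$. Put $t_j=|x_j|-|x_{j+1}|$. Let $a>1$ be a large absolute constant, fixed below.

If $t_j\le a^j\ell$ for all $j$, then all $|x_j|\le\ell+ma^m\ell$. Then each $g_j$ moves $o$ by a bounded amount, and we are done.

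Otherwise take the least $j$ with $t_j>a^j\ell$. Since $t_0\le0$, we have $0<j<m$. Put
\[
K=a^{j-1}\ell,\quad x=x_j,\quad h=g_1\cdots g_j,\quad u=hg_j^{-1}h^{-1},\quad v=hg_{j+1}h^{-1}.
\]
Then $ux=x_{j-1}$ and $vx=x_{j+1}$, so
\begin{equation}\label{4.1}
|ux|\le|x|+K,\qquad |vx|<|x|-aK .
\end{equation}
The moves $\sigma_j$ and $\sigma_j^{-1}$ replace $x_j$ by $vux$ and by $uvx$, and they keep the other $x_i$. Hence
\begin{equation}\label{4.2}
|vux|>|x|-1,\qquad|uvx|>|x|-1 .
\end{equation}
Below, the constants in $O(K)$ are absolute and independent of $a$. We write $y\approx z$ for $d(y,z)=O(K)$.

\emph{Step 1.} Let $w\in\{u,v\}$, and let $\eta_w:[0,2l_w]\to\HH$ be the segment from $x$ to $wx$. We claim
\begin{equation}\label{4.3}
w\eta_w(t)\approx\eta_w(2l_w-t)\qquad\text{for }0\le t\le l_w .
\end{equation}
Choose $z$ with $d(z,wz)\le K$. Both $d(x,wz)$ and $d(w^2x,wz)$ are at most $d(x,z)+K$. So (H1) for the points $x,w^2x,wx,wz$ gives $d(x,w^2x)\le2l_w+K+\delta$. Thus $(x|w^2x)_{wx}\ge l_w-O(K)$, and (H2) gives \eqref{4.3}.

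\emph{Step 2.} Let $\gamma$ be the unit speed ray from $x$ through $o$. By \eqref{4.1},
\[
(ux|o)_x\ge l_u-K/2,\qquad (vx|o)_x\ge l_v+aK/2 .
\]
A product $(y|o)_x$ is at most $d(x,y)$ and at most $|x|$. So $l_u\le|x|+K/2$ and $aK/2\le l_v\le|x|-aK/2$. Put
\[
p=\gamma(l_u),\qquad q=\gamma(l_v),\qquad q^\pm=\gamma(l_v\pm aK/2).
\]
Then $|p|\le|x|-l_u+K$ and $|q^+|=|x|-l_v-aK/2$. By (H2) and \eqref{4.3},
\[
up\approx p,\qquad vq\approx q,\qquad vq^-\approx q^+ .
\]

\emph{Step 3.} Suppose $l_u\le l_v-aK/2$. Then
\[
d(ux,q^-)\le d(ux,up)+d(p,q^-)+O(K)=l_v-aK/2+O(K),
\]
and so
\[
|vux|\le d(ux,q^-)+|q^+|+O(K)\le|x|-aK+O(K).
\]
Suppose instead $l_u\ge l_v+aK/2$. Then
\[
d(vx,p)\le d(vx,vq^-)+d(q^+,p)+O(K)=l_u-aK+O(K),
\]
and so
\[
|uvx|\le d(vx,p)+|p|+O(K)\le|x|-aK+O(K).
\]
Fix $a$ so large that both conclusions contradict \eqref{4.2}. Then $d(p,q)<aK/2$. Hence $u$ and $v$ move $q$ by at most $aK+O(K)$. So $g_j$ and $g_{j+1}$ move $h^{-1}q$ by an amount bounded in terms of $m$ and $\ell$.
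\end{proof}

Let $B=(b_1,\dots,b_k)$ be a block. As $H_B$ contains a positive vector, it has inertia $(1,0,k-1)$, and $H_B^\perp$ is negative definite. The isometry $g_B:=\iota_{b_1}\cdots\iota_{b_k}$ acts as $(-1)^{k+1}M_B$ on $H_B$ and as $(-1)^k\id$ on $H_B^\perp$. It is not changed by a twist of $B$.

For $x\in\HH$, the formula $\|a\|_x^2:=2(x,a)^2-(a,a)$ defines a Euclidean norm on $H_\Z\otimes\R$. It satisfies $|(a,b)|\le\|a\|_x\|b\|_x$. An isometry $g$ of $\HH$ has operator norm $e^{d(x,gx)}$ with respect to it.

\begin{lemma}\label{t4.2}
Given a matrix $A$ and numbers $C,\varepsilon>0$, there is a constant $R$ with the following property. Let $B$ be a block with matrix $A$. Let $x\in\HH$ satisfy $d(x,g_Bx)\le C$ and $\|a\|_x\ge\varepsilon$ for all $a\in H_B-\{0\}$. Then some $\phi\in G_\Z(B)$ satisfies $\|\phi(b)\|_x\le R$ for all $b\in B$. If $B$ is not special, $\phi$ can be chosen as a power of $M_B$.
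\end{lemma}

\begin{proof}
Write $x=\mu y+z$ with $y\in\HH\cap(H_B\otimes\R)$, $z\perp H_B$ and $\mu\ge1$. Then
\[
\cosh d(x,g_Bx)=\mu^2\cosh d(y,g_By)-(-1)^k(\mu^2-1).
\]
For odd $k$ this is at least $2\mu^2-1$. For even $k$ it is at least $1+\mu^2(\cosh\ell_B-1)$, where the translation length $\ell_B$ of $g_B$ is positive by Lemma \ref{t2.3} (a). So $\mu$ is bounded.

The Gram determinant of $H_B$ for $\|\cdot\|_x$ is $(2\mu^2-1)|\det(A+A^t)|$. It is bounded, and the minimum of $H_B$ is at least $\varepsilon$. By Minkowski reduction, $H_B$ has a $\Z$-basis $\uu u$ of bounded norm. The vectors $M_Bu_i$ have bounded norm too. So the integers $(u_i,u_j)$ and $(M_Bu_i,u_j)$ are bounded.

These integers determine the matrices of $I^{(0)}$ and $M_B$ in the basis $\uu u$. By Remark \ref{t2.1} (i) they also determine the matrix of $L$, as $M_B+\id$ is invertible over $\Q$. Two bases with the same matrix of $L$ differ by an element of $G_\Z(B)$. Hence $\uu u=\phi(\uu u^0)$, where $\phi\in G_\Z(B)$ and $\uu u^0$ lies in a finite set of bases depending only on $A,C,\varepsilon$. Each $\phi(b)$ is then a linear combination of the $u_i$ with bounded coefficients.

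If $B$ is not special, Lemma \ref{t2.3} applies to $H_B$. It gives $\phi=M_B^j\phi_0$ with $\phi_0$ in a fixed finite set. Then also $M_B^j(b)=\phi(\phi_0^{-1}b)$ has bounded norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Any two basis vectors span an indefinite plane, so $|S_{ij}|\ge3$ for $i<j$. Thus $I^{(1)}$ does not vanish on a block of length $k\ge2$, and $\rk\ker(M_B-\id)\le k-2$. So special blocks have length at least $5$.

We prove the following by descending induction on $m$. \emph{There is a constant $C_m$, depending only on $n$ and $\rho$, such that each basis under consideration is equivalent to a concatenation of $m$ blocks whose matrices have entries bounded by $C_m$.} The case $m=n$ is trivial, and the case $m=1$ is the theorem.

Assume the statement for some $m\ge2$. The isometries $g_B$ of the $m$ blocks have bounded translation lengths. Their product is $\pm M$. Its translation length $\ell$ is bounded too, because $e^\ell\le n+|\tr M|$. Apply Lemma \ref{t4.1} and Remark \ref{t2.1} (iv). After a braid, there are adjacent blocks $B,B'$ and a point $x$ which $g_B$ and $g_{B'}$ move by at most some constant $C$.

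We claim $\|a\|_x^2\ge e^{-C}$ for $a\in H_B-\{0\}$. If $(a,a)\ne0$, then $\|a\|_x^2\ge|(a,a)|\ge2$. So let $a$ be isotropic. Then $g_{B'}a\ne a$. Indeed, if $B'$ has even length, the fixed space of $g_{B'}$ is the negative definite space $H_{B'}^\perp$. If $B'$ has odd length, the fixed space lies in $H_{B'}\otimes\R$, which does not contain $a$.

Since $g_{B'}\in O^+(H_\Z)$, it follows that the isotropic vectors $a$ and $g_{B'}a$ are not proportional. Their product is therefore a nonzero integer, and
\[
1\le|(a,g_{B'}a)|\le e^C\|a\|_x^2 .
\]
This proves the claim. The same estimate holds on $H_{B'}$.

Now twist $B$ and $B'$ according to Lemma \ref{t4.2}. These are allowed moves: the blocks are proper, and a twist of a block which is not special is given by a braid and signs. Afterwards all vectors of $B$ and $B'$ have norm $\|\cdot\|_x$ at most $R$. So their concatenation is a block whose matrix has entries bounded by $R^2$. This is the statement for $m-1$.
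\end{proof}

\section{Infinitely many orbits}\label{s5}

Section \ref{s5.1} provides two constructions and one invariant. Section \ref{s5.2} treats the degenerate cases and the cases with $n_\pm\ge2$. Section \ref{s5.3} treats the cases with $n_+=1$, which rest on one lattice of rank 5.

\subsection{Tools}\label{s5.1}
Let $S'$ be a matrix with $n_0=0$, and let $H'$ be its lattice. For $y\in H'$ with $(y,y)\ne0$ and $N\ge1$, define $H'(y,N):=H'\oplus\Z e$ by
\[
L(e,e)=1,\qquad L(x,e)=0,\qquad L(e,x)=N\cdot(y,x)\qquad(x\in H').
\]
Appending $e$ to a triangular basis of $H'$ gives a triangular basis. Let $S$ be the matrix which extends $S'$ in this way. A matrix is \emph{irreducible} if the graph of its nonzero entries is connected. If $S'$ is irreducible, so is $S$.

\begin{lemma}\label{t5.1}
Fix $y$. For all sufficiently large $N$ the following holds.

(a) $\det(S+S^t)=(2-N^2(y,y))\det(S'+S'^t)$. The extension raises $n_-$ by one if $(y,y)>0$, and it raises $n_+$ by one if $(y,y)<0$.

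(b) Each multiple root of $p_S$ is a multiple root of $(t-1)p_{S'}$. Moreover, $p_S$ has no root in any prescribed finite set on which $(t-1)p_{S'}$ has no root.

(c) Let $R'$ be the radical of $I^{(1)}$ on $H'$. If $(y,R')\ne0$, then the radical of $I^{(1)}$ on $H'(y,N)$ is $R'\cap y^\perp$. If $R'=0$, it has rank 1.
\end{lemma}

\begin{proof}
(a) The vector $e-Ny$ is orthogonal to $H'$ and has square $2-N^2(y,y)$.

(b) Expanding the determinant gives $p_S=P+N^2Q$. Here $P=(t-1)p_{S'}$, and $Q$ is independent of $N$ and has smaller degree. This gives the second claim. For the first we may assume $Q\ne0$. A multiple root of $P+N^2Q$ is one of the finitely many roots of the nonzero polynomial $P'Q-PQ'$. If it is a multiple root for two values of $N$, then it is a multiple root of $P$.

(c) Let $x+ke$ lie in the radical. If $(y,R')\neq0$, pairing with $R'$ gives $k=0$. Then $x\in R'$ and $(y,x)=0$. The converse is clear. The last claim holds for any skew form with a nondegenerate hyperplane.
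\end{proof}

Call a matrix \emph{reducible modulo $m$} if its basis splits into two nonempty subsets which are $L$-orthogonal modulo $m$ on both sides. Related divisibility invariants appear in \cite[Proposition 19.17]{FN24} and \cite{El26}.

\begin{lemma}\label{t5.2}
For infinitely many $m$, let $S_m$ be irreducible, but reducible modulo $m$. Then the $S_m$ lie in infinitely many orbits.
\end{lemma}

\begin{proof}
Reducibility modulo $m$ is constant on orbits. Indeed, if $v_j$ and $v_{j+1}$ lie in the same subset, $\sigma_j^{\pm1}$ preserves the spans of both subsets. If they lie in different subsets, it only exchanges them modulo $m$. An irreducible matrix is reducible modulo $m$ for only finitely many $m$.
\end{proof}

Finally we need Eichler transformations. Let $f,u\in\Rad I^{(1)}$ satisfy $L(f,f)=L(f,u)=0$, with $L(u,u)$ even. Define
\[
\tau_u(x):=x+L(u,x)f-L(f,x)u-\tfrac12L(u,u)L(f,x)f .
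\]
We have $L(f,x)=L(x,f)$ and $L(u,x)=L(x,u)$. Expanding $L(\tau_ux,\tau_ux')$ now shows $\tau_u\in G_\Z$.

\subsection{The degenerate cases and the cases with $n_\pm\ge2$}\label{s5.2}

\begin{theorem}\label{t5.3}
If $n_+,n_0,n_-\ge1$, then some fiber of $S\mapsto p_S$ contains infinitely many orbits of this inertia.
\end{theorem}

\begin{proof}
Start with the unit matrix of rank $n_+$. Lemma \ref{t5.1} (a) gives a lattice $H'$ of inertia $(n_+,0,n_--1)$ with triangular basis $e_1,\dots,e_k$. Fix $y\in H'$ with $(y,y)>0$, and let $N$ be large. Define $S_N\in T^{uni}_n(\Z)$ by requiring that $S_N+S_N^t$ is the Gram matrix of the sequence
\[
(e_1,\dots,e_1,e_2,\dots,e_k,e,e)\quad\text{in }H'(y,N),
\]
where $e_1$ occurs $n_0$ times. Then $S_N$ has the given inertia, and its lattice modulo $\Rad I^{(0)}$ is $H'(y,N)$ with the form $I^{(0)}$.

The map $-M$ is the identity on the radical. It induces $s_{e_1}^{n_0}s_{e_2}\cdots s_{e_k}$ on the quotient. So $p_{S_N}$ is independent of $N$. The determinant of the quotient is constant on orbits, and it is unbounded by Lemma \ref{t5.1} (a).
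\end{proof}

Let $P_3$ be the lattice with triangular basis $e_1,e_2,e_3$ and $S_{12}=S_{13}=S_{23}=3$. It is the lattice of $\mathbb P^2$ in \cite{HL24}. Its inertia is $(1,0,2)$ and its polynomial is $(t-1)^3$. The radical of $I^{(1)}$ is spanned by $f=e_1-e_2+e_3$, and $L(f,f)=0$.

In the orthogonal sum $\Z a\oplus P_3$ with $L(a,a)=1$, the automorphism $\tau_{2ma}$ is defined for each $m\ge1$. It satisfies
\begin{equation}\label{5.1}
\tau_{2ma}(a)=a+2mf,\qquad\tau_{2ma}\equiv\id\pmod m .
\end{equation}

\begin{theorem}\label{t5.4}
(a) In inertia $(2,0,2)$ there is a lattice for which $\BB^{tri}$ has infinitely many orbits. There are also infinitely many orbits of matrices of this inertia with $p_S=(t-1)^4$.

(b) Let $n_0=0$, $n_\pm\ge2$ and $n\ge5$. There is a lattice of this inertia with squarefree $p_S$ such that the matrices of its triangular bases lie in infinitely many orbits.
\end{theorem}

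\begin{proof}
(a) Take $\Z a\oplus P_3$. In the basis $\tau_{2ma}(a,e_1,e_2,e_3)$, the vector $a+2mf$ is orthogonal to the other three. So it occurs, up to sign, in every basis of the orbit. An orbit therefore contains at most four of these bases.

For the second claim, \cite[Theorem A]{TV16} states that the matrices
\[
\begin{pmatrix}1&m&2m&m\\0&1&3&3\\0&0&1&3\\0&0&0&1\end{pmatrix},\qquad m\ge1,
\]
have $p_S=(t-1)^4$ and lie in different orbits. They contain $P_3$ and have $\det(S+S^t)=p_S(-1)>0$. So their inertia is $(2,0,2)$.

(b) Choose a lattice $H_1$ as follows.
\[
\begin{array}{l|c|c|c}
\text{case}&n\text{ odd}&n\text{ even},\ n_-=2&n\text{ even},\ n_-\ge3\\ \hline
\text{matrix of }H_1&(1)&\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)&\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)\\
\text{inertia of }H_1&(1,0,0)&(2,0,0)&(1,0,1)
\end{array}
\]
The complementary inertia has even rank at least $4$, at least one positive direction and at least two negative directions. We obtain a lattice $H_2$ of this inertia from $P_3$ by repeated use of Lemma \ref{t5.1}. At each step we choose $y$ with the required sign of $(y,y)$, and with $(y,R')\ne0$ if $R'\ne0$. This is possible because both signs occur on nonempty open cones.

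The rank of $\Rad I^{(1)}$ alternates between $1$ and $0$, so $1$ is not an eigenvalue of the monodromy of $H_2$. By Lemma \ref{t5.1} (b) we can arrange that the polynomial of $H_2$ is squarefree and coprime to that of $H_1$. The matrix of $H_2$ is irreducible. Its fourth basis vector $e_4$ satisfies $L(e_4,f)\ne0$, by the choice of $y$ in the first step.

The orthogonal sum $H_1\oplus H_2$ has the given inertia and a squarefree polynomial. Let $a$ be the last basis vector of $H_1$. Twist the block $(a,e_1,e_2,e_3)$ by $\tau_{2ma}$, and call the new matrix $S_m$. By \eqref{5.1}, $S_m$ is congruent modulo $m$ to the direct sum of the matrices of $H_1$ and $H_2$. So it is reducible modulo $m$. For large $m$, the nonzero entries of these two irreducible matrices remain nonzero in $S_m$. In addition
\[
L(e_4,a+2mf)=2mL(e_4,f)\ne0 .
\]
So $S_m$ is irreducible, and Lemma \ref{t5.2} applies.
\end{proof}

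\subsection{The cases with $n_+=1$}\label{s5.3}
Put $(z_1,\dots,z_5)=(0,3,7,11,14)$. Let $P_5$ be the lattice with $S_{ij}=z_j-z_i$ for $i<j$, that is,
\[
S=\begin{pmatrix}1&3&7&11&14\\0&1&4&8&11\\0&0&1&4&7\\0&0&0&1&3\\0&0&0&0&1\end{pmatrix}.
\]
It is of surface type in the sense of \cite{TV16}. The configuration is related to the elliptic K3 surface with one fiber $I_{19}$ and five fibers $I_1$ \cite{Sh03}, but we do not use this.

\begin{lemma}\label{t5.5}
The lattice $P_5$ has inertia $(1,0,4)$ and polynomial $(t-1)^5$. The radical of $I^{(1)}$ has rank 3. On it, $I^{(0)}$ is negative semidefinite, with null space spanned by one vector $f$. The set $\BB^{tri}$ consists of infinitely many orbits.
\end{lemma}

\begin{proof}
Define $\pi:P_5\to\Z^2$ by $\pi(e_i)=(z_i,1)$. Then $I^{(1)}(e_i,e_j)=z_j-z_i$, so $\Rad I^{(1)}=\ker\pi$ has rank 3. It contains the vector $f$ with coordinates $(1,-2,2,-2,1)$. One computes $L(f,e_i)=1$ for all $i$. Hence $f$ is isotropic and $f^\perp=\{\sum x_ie_i\mid\sum x_i=0\}\supset\ker\pi$.

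Consider the points
\[
D_1,\dots,D_5=(0,0,0),\ (1,0,0),\ (2,1,0),\ (2,2,1),\ (2,2,2)
\]
of Euclidean 3-space. They span it affinely, and $(e_i,e_j)=2+|D_i-D_j|^2$ for all $i,j$. So $(x,x)=-2|\sum x_iD_i|^2$ on $f^\perp$. Thus $f^\perp/\Z f$ is negative definite of rank 3. As $(f,e_1)\ne0$, the inertia is $(1,0,4)$.

The monodromy fixes $f$ and a rank 2 sublattice of $f^\perp/\Z f$. The remaining eigenvalue on this quotient is $\pm1$, and $-1$ is excluded by $n_0=0$. So $M$ is unipotent.

The transvection of $e_i$ acts on $P_5/\ker\pi$, and so on the projective line of points $[z:1]$. In the coordinate $w_i=1/(z-z_i)$ it acts as $w_i\mapsto w_i-1$. Consider the disjoint intervals
\[
J_1,\dots,J_5=(-\infty,1),\ (1,5),\ (5,9),\ (9,13),\ (13,\infty).
\]
In the coordinate $w_i$, the complement of $J_i$ is a closed interval of length $1$, whose interior contains the other $J_j$. So each nonzero power of the $i$-th transvection maps the other $J_j$ into $J_i$. By the ping-pong lemma, the five M\"obius transformations freely generate a free group. By Artin's theorem \cite[Theorem 3.2 (a)]{HL24}, only the trivial braid fixes their tuple under the Hurwitz action.

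Choose $u\in2\ker\pi$ with $u\notin\Q f$. The bases $\tau_{ju}(\uu e)$ with $j\in\Z$ are triangular. They are distinct, since $\tau_{ju}(e_1)\equiv e_1-ju$ modulo $\Z f$. They all have the same image under $\pi$, and so the same tuple of M\"obius transformations. Suppose that an element of $\Br_5\ltimes\{\pm1\}^5$ maps one of them to another. By Remark \ref{t2.1} (ii) its braid part is trivial. Applying $\pi$ shows that its signs are trivial too. So these bases lie in different orbits.
\end{proof}

The next lemma carries this property to higher rank.

\begin{lemma}\label{t5.6}
Let $H'$ have inertia $(1,0,k-1)$ with $k\ge2$. Let $y\in H'$ with $(y,y)>0$ have trivial stabilizer in $O^+(H')$. For large $N$ the following holds. If $\uu v,\uu v'$ are triangular bases of $H'$ such that $(\uu v,e)$ and $(\uu v',e)$ lie in one orbit for $H'(y,N)$, then $\uu v$ and $\uu v'$ lie in one orbit.
\end{lemma}

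\begin{proof}
The hyperbolic space $\HH'$ of $H'$ is a hyperplane in the hyperbolic space $\HH$ of $H'(y,N)$. The group $G=O^+(H')\times\{\pm1\}$ acts faithfully on $\HH$, the second factor by the reflection in $\HH'$. It contains $\iota_a$ for each root $a$ of $H'$.

Let $\bar y$ and $\bar e$ be the points of $\HH$ on the lines $\R y$ and $\R e$. The orthogonal projection of $\bar e$ to $\HH'$ is $\bar y$, and $\cosh d(\bar e,\bar y)=N\sqrt{(y,y)/2}$. Take the hyperplane through $\bar e$ perpendicular to $[\bar y,\bar e]$. Let $U$ be the open half space which it bounds and which does not contain $\bar y$.

Then $U$ lies on one side of $\HH'$. Its projection to $\HH'$ is a ball around $\bar y$ whose radius tends to $0$ as $N\to\infty$. So for large $N$, each element of $G-\{1\}$ maps $U$ into $\HH-\overline U$. The point reflection $\iota_e$ maps $\HH-\overline U$ onto $U$. As $|G|>2$, the ping-pong lemma gives
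\[
\langle G,\iota_e\rangle=G*\langle\iota_e\rangle .
\]

Apply the retraction onto $G$ which sends $\iota_e$ to $1$. It shows that $(\iota_{v_1},\dots,\iota_{v_k},1)$ and $(\iota_{v_1'},\dots,\iota_{v'_k},1)$ are Hurwitz equivalent. A move which involves the entry $1$ only changes the position of this entry. Deleting it, we get a Hurwitz equivalence of the two $k$-tuples. Finally, $\iota_a$ determines $a$ up to sign.
\end{proof}

\begin{theorem}\label{t5.7}
For each $n\ge5$ there is a lattice of inertia $(1,0,n-1)$ for which $\BB^{tri}$ has infinitely many orbits. For $n\ge6$ the matrices of its triangular bases lie in infinitely many orbits. For $n\ge7$ its polynomial is squarefree.
\end{theorem}

\begin{proof}
Start with $P_5$ and extend repeatedly, each time with $N$ large. Choose each $y$ as in Lemma \ref{t5.6}, and with $(y,R')\ne0$ if $R'\ne0$. This excludes only a locally finite family of proper subspaces of $\HH'$, so such a $y$ exists. Lemmas \ref{t5.1} (a), \ref{t5.5} and \ref{t5.6} give the first claim.

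By Lemma \ref{t5.1} (c), the ranks of $\Rad I^{(1)}$ for $n=5,6,7,8,9,\dots$ are $3,2,1,0,1,\dots$, alternating from $n=7$ on. So Lemma \ref{t2.3} applies for $n\ge6$, and Lemma \ref{t2.2} gives the second claim.

By Lemma \ref{t5.1} (b), no number other than $1$ is ever a multiple root. For even $n\ge8$, the number $1$ is not a root. For odd $n\ge9$ it is then a simple root, again by Lemma \ref{t5.1} (b).

It remains to treat $n=7$. There $\Rad I^{(1)}=\Z u$, where $u$ lies in the radical for $P_5$ and is orthogonal to the positive vector $y$ of the first step. So $(u,u)<0$. The splitting $\Q u\oplus u^\perp$ is $M$-invariant, and $u^\perp$ contains no nonzero fixed vector. Hence $1$ is a simple root.
\end{proof}

\section{The classification}\label{s6}

We assemble the preceding results and close with two remarks.

\begin{proof}[Proof of Theorem \ref{t1.1}]
(a) Clearly (i) implies (ii). We show that (iii) implies (i). If $n_-=0$, then all $|S_{ij}|\le2$. If $(n_0,n_-)=(0,1)$, use Theorem \ref{t1.2}. In inertia $(1,0,n-1)$ with $n\le5$ there are no proper special blocks, so Theorem \ref{t1.4} applies.

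If (iii) fails, there are three possibilities:
\begin{itemize}
\item $n_0\ge1$ and $n_-\ge1$;
\item $n_0=0$ and $n_\pm\ge2$;
\item $n_0=0$, $n_+=1$ and $n\ge6$.
\end{itemize}
Then (ii) fails by Theorem \ref{t5.3}, \ref{t5.4} or \ref{t5.7}, respectively.

(b) The listed cases which are not covered by (a) are $(2,0,2)$ and $(1,0,5)$. The first is the theorem of Fan and Whang \cite{FW20} stated in section \ref{s1.2}. In the second, $\Rad I^{(1)}$ has even rank, and this rank is at most $1$ because $p_S$ is squarefree. So $I^{(1)}$ is nondegenerate. Its restriction to a block of length $5$ then has a radical of rank $1$. Thus no triangular basis of the lattice has a proper special block, and Theorem \ref{t1.4} gives finiteness. All other cases fail by Theorems \ref{t5.4} (b) and \ref{t5.7}.

(c) If $n_-=0$, there are only finitely many roots. In the other listed cases, the matrices of the triangular bases lie in finitely many orbits by (a). Lemma \ref{t2.3} applies to them; for inertia $(1,0,2)$ note that $\rk\Rad I^{(1)}=1$. So Lemma \ref{t2.2} gives finiteness. All other cases fail by Theorems \ref{t5.4} and \ref{t5.7}.
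\end{proof}

\begin{remarks}\label{t6.1}
(i) Let $n_0=0$. Then every tuple $\uu v$ of $n$ roots with $s_{v_1}\cdots s_{v_n}=-M$ is a triangular basis. Indeed, the image of $M+\id$ lies in the span of $\uu v$, so $\uu v$ is a $\Q$-basis. The form which is triangular in $\uu v$ and has symmetrization $I^{(0)}$ has monodromy $M$. By Remark \ref{t2.1} (i) it equals $L$. Comparing determinants shows that $\uu v$ is a $\Z$-basis.

So in the finite cases of Theorem \ref{t1.1} (c), the factorizations of $-M$ into $n$ reflections in arbitrary roots form finitely many Hurwitz orbits. For factorizations by vanishing cycles in rank 3, the number of orbits is determined in \cite[Theorem 1.7 (a)]{HL24}.

(ii) All infinite families with squarefree polynomial in section \ref{s5} are produced by twists. For $n_+=1$, Theorem \ref{t1.4} shows that twists are the only source of infinitely many orbits. Whether this remains true for squarefree polynomials when $n_\pm\ge2$ and $n\ge5$ is not decided here.
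\end{remarks}

\end{document}
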